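\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{~#3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ov}{\overline}
\newcommand{\ult}{{\textstyle\prod_{\cU}}\,}
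\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The remaining cases of the Kramer--Tunnell conjecture via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kramer--Tunnell conjecture expresses the root number of an elliptic curve over a quadratic extension of its local base field through the discriminant and a norm index. \v{C}esnavi\v{c}ius and Imai finished its proof by deducing the case of positive characteristic from that of characteristic $0$. We give a shorter and more elementary deduction. A local field of characteristic $p$ is the residue field of a Henselian valuation ring whose fraction field is an ultraproduct of $p$-adic fields. The curve lifts to this ring with good reduction and the quadratic extension lifts to an unramified one, so Hensel's lemma can take the place of both Deligne's theory of close local fields and Tate's algorithm.
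\end{abstract}

\maketitle

\section{Introduction}

\begin{pp}[The Kramer--Tunnell conjecture]
Consider a local field $K$, a separable quadratic extension $L/K$ with character $\chi\colon K^\times \to \{\pm 1\}$, and an elliptic curve $E$ over $K$ given by a Weierstrass equation of discriminant $\Delta$. The conjecture made in \cite{KT82} asserts that the local root number of $E_L$ satisfies
\begin{equation}\label{KT}\tag{$\bigstar$}
w(E_L) = \chi(\Delta)\cdot(-1)^{\dim_{\bF_2}(E(K)/\Norm_{L/K}E(L))}.
\end{equation}
This is the local identity behind the $2$-parity conjecture for the base change of an elliptic curve to a quadratic extension of a number field, see \cite[Cor.~4.8]{DD11}.
\end{pp}

\begin{pp}[Earlier work]\label{known}
The cases left open in \cite{KT82} all have residue characteristic $2$, ramified $\chi$, and additive potentially good reduction. T.~and V.~Dokchitser treated those that occur over $2$-adic fields, and thereby obtained the following statement \cite[Thm.~4.7]{DD11}:
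\begin{equation}\label{char0}
\text{the formula \eqref{KT} holds for all $E$ and $L$ whenever $\Char K = 0$.}
\end{equation}
\v{C}esnavi\v{c}ius and Imai \cite{CI16} then showed that \eqref{char0} implies \eqref{KT} in positive characteristic. Our purpose is to simplify this last step. Starting, as they do, from \eqref{char0}, we prove
\end{pp}

\begin{thm}[Theorem~\ref{main}]
The formula \eqref{KT} is true over every local field.
\end{thm}

\begin{pp}[The method of proof: lifting to a Henselian ring]
We keep the plan of \cite{CI16}, which is to reproduce the three terms of \eqref{KT} over a highly ramified $p$-adic field $K'$. There the two fields are linked by an isomorphism $\cO_K/\fm_K^e \simeq \cO_{K'}/\fm_{K'}^e$, and one has to show that each term depends on only finitely many digits of the data. Extensions and local constants are moved by Deligne's theory \cite{Del84}. The norm index is converted by \cite[Thm.~7.6]{KT82} into invariants of the N\'eron models of $E$, of $E_L$, and of the quadratic twist, which are compared by running Tate's algorithm on explicit equations. The Tate modules are compared by the theorem of \cite{DD16} that Euler factors determine Weil representations.

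We use none of these tools. Instead of choosing one $p$-adic field, we take a sequence of them, with ramification tending to infinity. The bounded elements of their ultraproduct form a Henselian valuation ring $R$ whose \emph{residue field is $K$ itself}. However bad the reduction of $E$ and however wild the ramification of $L$, the former lifts to an elliptic curve over $R$ and the latter to a finite \'etale $R$-algebra. The norm is then a smooth morphism, so a point is a norm if and only if its reduction is (Proposition~\ref{norms}). Applied to $E$, this matches the norm indices. Applied to $\bG_m$, it matches the reciprocity maps, hence $\chi(\Delta)$ and the Gauss sums from which root numbers are built. The prime $2$ needs no separate treatment.
\end{pp}

\begin{pp}[Reliance on other work]
The approximation of local fields of characteristic $p$ by $p$-adic ones is due to Krasner and Deligne. In particular, Lemma~\ref{mult} and Proposition~\ref{eps} are limiting forms of \cite[3.6.1 and 3.7.1]{Del84}; we include proofs because they are short in our setting. Coarsening the valuation of an ultraproduct is a standard device of model theory that goes back to \cite{AK65}. It is used to pass between characteristics $0$ and $p$ for perfectoid fields in \cite{JK23}, and a related treatment of close local fields as a single family appears in \cite{LH24}. The description of the Tate module through the special fiber in Lemma~\ref{roots} comes from \cite[\S2]{ST68}. What we add is the observation that, from this point of view, \eqref{KT} transfers by smoothness.

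The known proof of \eqref{char0} is global, so we do not obtain the purely local proof asked for in \cite{CI16}. For a companion formula in characteristic $2$, attached to the Verschiebung, and for an approach to it through global function fields, see \cite{Shu26}.
\end{pp}

\begin{pp}[Notation and conventions]
For a nonarchimedean local field $F$, we write
\begin{itemize}
\item $\cO_F$, $\fm_F$, and $k_F$ for its integers, their maximal ideal, and the residue field,
\item $v_F$ for its valuation, normalized by $v_F(F^\times) = \bZ$,
\item $U_F^a$ for the group $1 + \fm_F^a$ if $a \ge 1$, and for $\cO_F^\times$ if $a = 0$,
\item $W_F \supset I_F$ for its Weil and inertia groups.
\end{itemize}
Representations of $W_F$ are complex, finite dimensional, and trivial on an open subgroup of $I_F$. Characters of $W_F$ are identified with those of $F^\times$, with uniformizers corresponding to geometric Frobenii. The $p$-th power map in characteristic $p$ is denoted by $\Fr$.
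\end{pp}

\section{A local field of characteristic $p$ as a residue field}\label{fields}

From now until Theorem~\ref{main}, we let $K = k((t))$ with $k$ finite of characteristic $p$. The aim of \S\ref{fields} is to construct the ring $R$ and to prove the statement about norms on which the rest of the paper depends.

\begin{pp}[Ultraproducts]\label{ultra}
Fix a nonprincipal ultrafilter $\cU$ on $\bZ_{\ge 1}$, and let ``for almost all $n$'' mean ``for all $n$ in some member of $\cU$.'' \emph{Every definition or assertion that involves the index $n$ is meant for almost all $n$}, where the exceptional set may depend on the objects under discussion. Finitely many such assertions hold simultaneously, and a sequence with finitely many values is constant for almost all $n$.

The ultraproduct $\ult X_n$ of sets $X_n$ consists of sequences $x = (x_n)$ with $x_n \in X_n$, two of which are identified if they agree for almost all $n$. We need only the following immediate properties. An ultraproduct of rings is a field if and only if almost all the factors are. Ultraproducts commute with quotients of abelian groups. If $\ult X_n$ is finite, then, after choosing representing sequences, $x \mapsto x_n$ is a bijection $\ult X_n \to X_n$ for almost all $n$, and an isomorphism if the $X_n$ are groups or rings.
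\end{pp}

\begin{pp}[Bounded sequences]\label{bounded}
Let $F_n$ be nonarchimedean local fields. An $x \in \ult F_n$ is \emph{bounded} if for some $c \in \bZ$ one has $v_{F_n}(x_n) \ge c$ for almost all $n$, and is \emph{null} if this is so for every $c \in \bZ$. If $x \neq 0$, then $x$ or $x^{-1}$ is bounded, so the bounded elements form a valuation ring $B$ of the field $\ult F_n$. Its maximal ideal $\fn$ consists of the null elements. For $x \in B^\times$, the valuations $v_{F_n}(x_n)$ are almost all equal to a single integer $v(x)$, and $v$ descends to a discrete valuation of $B/\fn$ with value group $\bZ$.
\end{pp}

\begin{lem}\label{hensel}
The local ring $B$ is Henselian.
\end{lem}

\begin{proof}
Let $f \in B[X]$ and $a \in B$ satisfy $f(a) \in \fn$ and $f'(a) \in B^\times$. We seek a root of $f$ in $a + \fn$. Let $\pi \in B^\times$ be a sequence of uniformizers. For a large enough integer $c$, the polynomial
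\[
g(X) = \frac{f(a + \pi^c X)}{\pi^c f'(a)} = g(0) + X + \cdots
\]
has coefficients in $\ult \cO_{F_n}$, and $g(0)$ is null. Hensel's lemma in $F_n$ gives a root $x_n$ of $g_n$ with $v_{F_n}(x_n) = v_{F_n}(g_n(0))$. Then $x = (x_n)$ is null and $f(a + \pi^c x) = 0$.
\end{proof}

\begin{pp}[Construction of $K_n$ and $R$]\label{Kn}
Let $K_n$ be obtained from the unramified extension of $\bQ_p$ with residue field $k$ by adjoining a root $t_n$ of $X^n - p$. Sending $t_n$ to $t$ gives identifications
\begin{equation}\label{trunc}
\cO_{K_n}/(t_n^c) = k[t]/(t^c) = \cO_K/(t^c) \qquad \text{for } 1 \le c \le n.
\end{equation}
Since these rings are finite, an element of $\ult \cO_{K_n}$ has a well-defined image in each $\cO_K/(t^c)$. The resulting ring homomorphism $\ult \cO_{K_n} \to \cO_K$ has the null elements as its kernel. It is surjective: a $y \in \cO_K$ is the image of any $(x_n)$ in which $x_n$ lifts $y \bmod t^n$. Inverting the element $(t_n)$, we conclude that the ring
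\[
R \subset \ult K_n
\]
of bounded elements is a Henselian valuation ring with residue field $K$, and that the valuation of $K$ supplied by \S\ref{bounded} is $v_K$.
\end{pp}

\begin{pp}[Lifting extensions]\label{ext}
Since $R$ is Henselian, reduction is an equivalence from finite \'etale $R$-algebras to finite \'etale $K$-algebras \cite[18.5.15]{EGA}. Thus, a finite separable extension $F/K$ lifts to a finite \'etale $R$-algebra $R_F$, which is Henselian local with residue field $F$. Explicitly, $R_F = R[X]/(f)$, where $f = (f_n)$ is a monic lift of the minimal polynomial of a generator of $F$. We denote the reduction map by
\[
\lim\colon R_F \to F
\]
and call $x$ a \emph{lift} of $\lim x$. Being local and \'etale over the normal domain $R$, the ring $R_F$ is a normal domain. Its fraction field is
\[
\ult F_n, \qquad \text{where } F_n = K_n[X]/(f_n),
\]
so $F_n$ is a field, of degree $[F:K]$ over $K_n$.

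We claim that $R_F$ is the ring of bounded elements of $\ult F_n$. Indeed, $R_F$ is the integral closure of $R$ in this field and is local, so it is the only valuation ring lying over $R$ \cite[VI.8.6]{Bou}. The bounded elements also form a valuation ring lying over $R$, because the ramification indices of $F_n/K_n$ are bounded. This proves the claim. The valuation that \S\ref{bounded} puts on $F$ extends a positive multiple of $v_K$, so it is $v_F$. Consequently,
\begin{equation}\label{preimage}
\text{the preimages of $\fm_F^a$ $(a \in \bZ)$ and $U_F^a$ $(a \ge 0)$ in $R_F$ are $\ult \fm_{F_n}^a$ and $\ult U_{F_n}^a$.}
\end{equation}
In particular, $\ult k_{F_n} = k_F$, which identifies $k_{F_n}$ with $k_F$.

A $K$-embedding $F \to F'$ of finite separable extensions lifts uniquely to $R_F \to R_{F'}$. The image of $X$ then defines $K_n$-embeddings $F_n \to F'_n$. This respects composition and the identifications of residue fields, and keeps distinct embeddings distinct. Therefore, if $F'/F$ is Galois, then so is $F'_n/F_n$, and
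\begin{equation}\label{gal}
\Gal(F'_n/F_n) = \Gal(F'/F) \quad \text{compatibly with the actions on} \quad k_{F'_n} = k_{F'}.
\end{equation}
\end{pp}

\begin{prop}\label{norms}
Let $F/K$ be finite separable, let $F'/F$ be finite Galois, and let $A$ be either $\bG_m$ or an elliptic curve over $R_F$. Reduction induces an isomorphism
\[
A(R_F)/\Norm A(R_{F'}) \xrightarrow{\ \sim\ } A(F)/\Norm A(F').
\]
\end{prop}

\begin{proof}
We use Hensel's lemma in the following form \cite[18.5.17]{EGA}: for a smooth $R_F$-scheme $Y$, the map $Y(R_F) \to Y(F)$ is surjective. The choice $Y = A$ gives the surjectivity. For the injectivity, note that the norm comes from a morphism
\[
\Res_{R_{F'}/R_F}(A_{R_{F'}}) \to A
\]
out of the Weil restriction. This morphism is smooth, since over the \'etale cover $R_{F'}$ it becomes the sum map $A^{[F':F]} \to A$. Its fiber $Y$ over a $P \in A(R_F)$ is therefore smooth over $R_F$. If the reduction of $P$ is a norm, then $Y(F) \neq \emptyset$, so $Y(R_F) \neq \emptyset$ and $P$ is a norm.
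\end{proof}

\section{Comparison of local constants}\label{constants}

In \S\ref{constants}, we show that the passage from $K$ to $K_n$ preserves root numbers of Weil representations. The letter $M$ denotes an arbitrary finite separable extension of $K$.

\begin{pp}[Transfer of representations]\label{reps}
An element of $W_M$ acts on $\ov{k}$ as $\Fr^d$ for a unique $d \in \bZ$. For a finite Galois $F/M$, recording $d$ together with the action on $F$ identifies $W_M/I_F$ with
\[
\cW(F/M) = \{(g,d) \in \Gal(F/M) \times \bZ \ :\ g \text{ acts on } k_F \text{ as } \Fr^d\}.
\]
By \eqref{gal}, we have $\cW(F_n/M_n) = \cW(F/M)$. Every representation $\rho$ of $W_M$ factors through some $\cW(F/M)$, and hence gives a representation $\rho_n$ of $W_{M_n}$. Enlarging $F$ does not change $\rho_n$. By working with a single large $F$, one sees that $\rho \mapsto \rho_n$ respects exact sequences, tensor products, restriction, and induction.
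\end{pp}

\begin{lem}\label{mult}
For a character $\theta$ of $M^\times$ and an $x \in R_M^\times$, one has
\[
\theta_n(x_n) = \theta(\lim x) \qquad \text{for almost all } n.
\]
\end{lem}

\begin{proof}
The elements with $v(x) = 1$ generate $R_M^\times$, so we may assume that $\lim x$ and the $x_n$ are uniformizers. If $\theta$ is unramified, then both sides are its value at the geometric Frobenius. We may therefore twist $\theta$ by an unramified character to arrange that $\theta(\lim x) = 1$. Then $\theta$ has finite order and, by local class field theory, $\lim x$ is a norm from the cyclic extension $F/M$ cut out by $\theta$. By Proposition~\ref{norms} for $\bG_m$, the element $x_n$ is a norm from $F_n$. Since $\theta_n$ factors through $\Gal(F_n/M_n)$, we get $\theta_n(x_n) = 1$.
\end{proof}

\begin{pp}[Additive characters]
Fix a nontrivial character $\psi$ of $K/\cO_K$. By \eqref{trunc}, we have $t_n^{-n}\cO_{K_n}/\cO_{K_n} = t^{-n}\cO_K/\cO_K$. Restrict $\psi$ to this group and extend the result to a character $\psi_n$ of $K_n/\cO_{K_n}$. By the construction in \S\ref{Kn}, every $x \in R$ satisfies $\psi_n(x_n) = \psi(\lim x)$. Set $\psi_M = \psi \circ \Tr_{M/K}$ and $\psi_{M_n} = \psi_n \circ \Tr_{M_n/K_n}$. The trace of the finite free $R$-algebra $R_M$ commutes with base change, so for every $x \in R_M$,
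\begin{equation}\label{add}
\psi_{M_n}(x_n) = \psi_M(\lim x) \qquad \text{for almost all } n.
\end{equation}
\end{pp}

\begin{pp}[Root numbers]\label{rootdef}
Let $F$ be any nonarchimedean local field and $\phi$ a nontrivial additive character of $F$. The root number $w(\rho,\phi)$ of a representation $\rho$ of $W_F$ is $\epsilon/|\epsilon|$, where $\epsilon = \epsilon(\rho,\phi,dx)$ is the local constant. We recall its defining properties \cite[(3.2.6) and (3.4.1)]{Tat79}.
\begin{enumerate}[label=(\alph*)]
\item It is multiplicative in short exact sequences, so it extends to virtual representations.
\item If $F'/F$ is finite separable and $\tau$ is a virtual representation of $W_{F'}$ of dimension $0$, then $w(\Ind \tau, \phi) = w(\tau, \phi \circ \Tr_{F'/F})$.
\item Let $\theta$ be a character, let $a \ge 0$ be minimal with $\theta(U_F^a) = 1$, and let $b \in \bZ$ be minimal with $\phi(\fm_F^b) = 1$. Then $w(\theta,\phi) = S/|S|$, where
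\[
S = \sum_y \theta(y)^{-1}\phi(y)
\]
and $y$ runs over representatives of the finitely many $U_F^a$-cosets of valuation $b - a$.
\end{enumerate}
\end{pp}

\begin{prop}\label{eps}
For a representation $\rho$ of $W_M$, one has
\[
w(\rho_n, \psi_{M_n}) = w(\rho, \psi_M) \qquad \text{for almost all } n.
\]
\end{prop}

\begin{proof}
By Brauer induction \cite[(2.3.1)]{Tat79}, the virtual representation $\rho - (\dim \rho)\cdot 1$ is a finite $\bZ$-linear combination of inductions of differences of characters. Due to \S\ref{reps} and \S\ref{rootdef}~(a)--(b), we may thus assume that $\rho$ is a character $\theta$.

By Lemma~\ref{mult} and \eqref{preimage}, $\theta$ is nontrivial on a given $U_M^a$ if and only if there are $x_n \in U_{M_n}^a$ with $\theta_n(x_n) \neq 1$ for almost all $n$. Hence the integer $a$ of \S\ref{rootdef}~(c) is the same for $\theta$ and $\theta_n$. Likewise, by \eqref{add}, the integer $b$ is the same for $\psi_M$ and $\psi_{M_n}$. Lift to $R_M^\times$ the finitely many $y$ that occur in the sum $S$ for $\theta$. By \eqref{preimage} and \S\ref{ultra}, the $n$-th components of the lifts represent the $U_{M_n}^a$-cosets of valuation $b - a$, each exactly once. By Lemma~\ref{mult} and \eqref{add}, the sums for $\theta$ and $\theta_n$ then agree term by term.
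\end{proof}

\section{Deduction of the Kramer--Tunnell formula from the characteristic $0$ case}\label{curves}

For \S\ref{curves}, let $E$ be an elliptic curve over $K = k((t))$ with a Weierstrass equation of discriminant $\Delta$, and let $L/K$ be a separable quadratic extension with character $\chi$. We lift these data to $R$ and compare the terms of \eqref{KT}.

\begin{pp}[Construction of $E_n$]\label{En}
Lift the coefficients of the equation of $E$ to $R$ in any way. The discriminant $(\Delta_n)$ of the new equation lifts $\Delta \neq 0$, so it lies in $R^\times$. The equation therefore defines an elliptic curve $\cE$ over $R$, and its components define elliptic curves $E_n$ over $K_n$. The character of the quadratic extension $L_n/K_n$ is $\chi_n$, and Lemma~\ref{mult} gives
\begin{equation}\label{disc}
\chi_n(\Delta_n) = \chi(\Delta) \qquad \text{for almost all } n.
\end{equation}
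\end{pp}

\begin{lem}\label{index}
For almost all $n$, one has
\[
E_n(K_n)/\Norm_{L_n/K_n} E_n(L_n) \simeq E(K)/\Norm_{L/K} E(L).
\]
\end{lem}

\begin{proof}
Since $\cE$ is projective and $R$ and $R_L$ are valuation rings, the points of $\cE$ over these rings are the same as over their fraction fields:
\[
\cE(R) = \ult E_n(K_n) \qquad \text{and} \qquad \cE(R_L) = \ult E_n(L_n).
\]
Thus, Proposition~\ref{norms} identifies the ultraproduct of the left hand sides with the right hand side. The latter is finite, because $E(K)$ is compact and the norm, being smooth, has open image. The claim follows from \S\ref{ultra}.
\end{proof}

\begin{lem}\label{roots}
For almost all $n$, one has $w((E_n)_{L_n}) = w(E_L)$.
\end{lem}

\begin{proof}
Choose a finite Galois $F/K$ containing $L$ over which $E$ has good or split multiplicative reduction. Let $T \in \GL_3(F)$ be the matrix of a change of variables
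\[
(x,y) \mapsto (u^2x + r,\ u^3y + su^2x + z)
\]
that carries $E_F$ to a minimal Weierstrass equation $C$. For $g \in \Gal(F/K)$, the change of variables $T_g = T \cdot g(T)^{-1}$ carries the minimal equation $g(C)$ to $C$, so $T_g \in \GL_3(\cO_F)$ by \cite[VII.1.3~(b)]{Sil09}. Let $\ov{C}$ and $\ov{T}_g$ be the reductions to $k_F$.

Lift $u, r, s, z$ to $R_F$; the lift of $u$ is a unit. Applied to $\cE$, the same formulas produce lifts $(C_n)$ of $C$ and $(T_{g,n})$ of $T_g$. By \eqref{preimage}, $C_n$ and $T_{g,n}$ have coefficients in $\cO_{F_n}$ and reduce to the same $\ov{C}$ and $\ov{T}_g$. In particular, $C_n$ is a minimal equation of $(E_n)_{F_n}$ with the same type of reduction as $C$. It now suffices to express $w(E_L)$ in terms of $\ov{C}$ and the $\ov{T}_g$ by an argument that is valid in every characteristic, and so applies to $E_n$ as well.

Suppose that $\ov{C}$ is smooth, and fix a prime $\ell \neq p$ and an embedding $\bQ_\ell \hookrightarrow \bC$. The map $T$ followed by reduction identifies the $\ell$-power torsion of $E$ with that of $\ov{C}(\ov{k})$. If $\gamma \in W_K$ has image $(g,d) \in \cW(F/K)$, then $T(\gamma P) = T_g(\gamma(TP))$ for every torsion point $P$, so $\gamma$ acts as
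\[
\ov{T}_g \circ \Fr^d,
\]
where $\Fr$ is applied to the coordinates. Hence, if $\rho$ is the representation of $W_L$ on the dual of the $\ell$-adic Tate module of $E$, tensored with $\bC$, then the analogous representation for $E_n$ is $\rho_n$. By definition, the two root numbers are $w(\rho,\psi_L)$ and $w(\rho_n,\psi_{L_n})$, and Proposition~\ref{eps} applies.

Suppose that $\ov{C}$ has a node. Then $E$ is the twist of a Tate curve by a character $\eta\colon \Gal(F/K) \to \{\pm 1\}$. By \cite[\S\S15, 19]{Roh94}, the root number $w(E_L)$ is $-1$ if $\eta|_{W_L}$ is trivial, and otherwise is
\[
(\eta|_{W_L})(-1) = \eta(\Norm_{L/K}(-1)) = 1.
\]
Moreover, for $(g,d) \in \cW(F/K)$, one has $\eta(g) = -1$ if and only if $\ov{T}_g \circ \Fr^d$ interchanges the two tangents at the node. Indeed, this condition does not depend on $T$, which is unique up to a change of variables in $\GL_3(\cO_F)$, so we may check it when $C$ is the equation of the Tate curve. Then $T_g$ is multiplication by $\eta(g)$, the curve $\ov{C}$ is $y^2 + xy = x^3$, and its tangents $y = 0$ and $y = -x$ are preserved by $\Fr$ and interchanged by $[-1]\colon (x,y) \mapsto (x,-y-x)$. Thus, $E$ and $E_n$ give the same $\eta$, and hence the same root number.
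\end{proof}

\begin{thm}\label{main}
The formula \eqref{KT} is true over every local field.
\end{thm}

\begin{proof}
By \eqref{char0}, we may assume that $K = k((t))$. Choose one $n$ for which \eqref{disc}, Lemma~\ref{index}, and Lemma~\ref{roots} all hold. Then \eqref{KT} for $E$ and $L/K$ is the same equality of signs as \eqref{KT} for $E_n$ and $L_n/K_n$, and the latter holds by \eqref{char0} because $K_n$ is a finite extension of $\bQ_p$.
\end{proof}

\begin{thebibliography}{Roh94}

\bibitem[AK65]{AK65} J.~Ax and S.~Kochen, \emph{Diophantine problems over local fields.~I}, Amer. J. Math. \textbf{87} (1965), 605--630.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Alg\`ebre commutative. Chapitres 5 et 6}, Hermann, Paris, 1964.

\bibitem[\v{C}I16]{CI16} K.~\v{C}esnavi\v{c}ius and N.~Imai, \emph{The remaining cases of the Kramer--Tunnell conjecture}, Compos. Math. \textbf{152} (2016), 2255--2268; arXiv:1504.02546.

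\bibitem[Del84]{Del84} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 119--157.

\bibitem[DD11]{DD11} T.~Dokchitser and V.~Dokchitser, \emph{Root numbers and parity of ranks of elliptic curves}, J. Reine Angew. Math. \textbf{658} (2011), 39--64.

\bibitem[DD16]{DD16} T.~Dokchitser and V.~Dokchitser, \emph{Euler factors determine local Weil representations}, J. Reine Angew. Math. \textbf{717} (2016), 35--46.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[JK23]{JK23} F.~Jahnke and K.~Kartas, \emph{Beyond the Fontaine--Wintenberger theorem}, arXiv preprint (2023).

\bibitem[KT82]{KT82} K.~Kramer and J.~Tunnell, \emph{Elliptic curves and local $\epsilon$-factors}, Compos. Math. \textbf{46} (1982), 307--352.

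\bibitem[LH24]{LH24} S.~D.~Li-Huerta, \emph{Close fields and the local Langlands correspondence}, arXiv preprint (2024).

\bibitem[Roh94]{Roh94} D.~Rohrlich, \emph{Elliptic curves and the Weil--Deligne group}, Elliptic curves and related topics, CRM Proc. Lecture Notes \textbf{4}, Amer. Math. Soc., 1994, 125--157.

\bibitem[ST68]{ST68} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem[Shu26]{Shu26} A.~Shukla, \emph{An explicit Cassels--Tate pairing in characteristic $2$ and the parity of $2$-Selmer ranks}, arXiv:2611.27040 (2026).

\bibitem[Sil09]{Sil09} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. \textbf{106}, Springer, 2009.

\bibitem[Tat79]{Tat79} J.~Tate, \emph{Number theoretic background}, Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

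\end{thebibliography}

\end{document}
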